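\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\fun}{\mathbb{F}_1}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On quiver moduli and the free monoid over $\fun$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite quiver. A tree module is a representation of $Q$ whose matrices have entries in $\fun=\{0,1\}$, with the $1$'s forming a tree. We show that a non-empty moduli space of representations of $Q$ in which semistability and stability agree always contains a tree module. We then prove that every indivisible Schur root $d$ admits a normal form given by a tree with $p=1-\langle d,d\rangle$ additional edges: for every $n$, a general representation of dimension $nd$ is obtained by placing $n\times n$ matrices on these edges, uniquely up to simultaneous conjugation. The general representation of a quiver in a Schur dimension is thus a module over a free monoid, by way of a functor defined over $\fun$. These results strengthen theorems of Ringel, Weist and Schofield.
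\end{abstract}
\maketitle

\section{introduction}

The purpose of this paper is to show that moduli spaces of quiver representations have points over $\fun$, and that they are birationally defined over $\fun$. In \cite{Sz}, Szczesny studies the Hall algebra of the category of finite pointed sets with an action of a semigroup $\A$, regarded as representations of $\A$ over $\fun$. Such a module is recorded by a colored directed graph, and its base change to a field $k$ is given by matrices with entries $0$ and $1$. For the free monoid on one generator the nilpotent modules are rooted forests, and their base changes exhaust the nilpotent $k[t]$--modules. One would like to know how much of the representation theory of an arbitrary quiver $Q$ can be seen in this way.

Modules over the path semigroup $\A(Q)$ are not enough. For instance, three distinct lines in a plane cannot all be spanned by members of one basis. They can however be spanned by $e_1$, $e_2$ and $e_1+e_2$. We therefore allow a vertex of the graph to have several outgoing edges of one color, and call the result a \emph{$Q$--graph}. The representations arising from trees are the \emph{tree modules} of Ringel \cite{R1}.

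There are good reasons to expect that trees govern the representations of $Q$. Computations in Hall algebras show that fine moduli spaces of stable representations have counting polynomials \cite{Re}, as varieties over $\fun$ should. Kac conjectured that the indecomposables of a given dimension fall into affine cells \cite[Conjecture 3]{Ka}, and Ringel asked whether every root is the dimension of an indecomposable tree module \cite[Problem 9]{R2}. Kinser and Weist \cite{Kin,KW} proposed that Kac's cells arise from tree modules by adding edges that carry free parameters.

Ringel proved that exceptional representations are tree modules \cite{R1}. Weist found stable tree modules for the coprime roots of the generalized Kronecker quivers \cite{W1}, and indecomposable tree modules for all imaginary Schur roots and isotropic roots of acyclic quivers \cite{W2}. The latter are in general only shown to be indecomposable. Our first result produces stable tree modules, for every quiver and every generic stability. We work over an algebraically closed field $k$ of arbitrary characteristic.

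\begin{theorem}
Let $Q$ be a finite quiver, $d$ a dimension vector and $\theta$ a stability parameter. Suppose that $\theta$--semistable representations of dimension $d$ exist, and that all of them are stable. Then there is a $\theta$--stable tree module of dimension $d$.
\end{theorem}

In particular, every indivisible Schur root is the dimension of a tree module with endomorphism ring $k$.

Our second result concerns the general point of the moduli space. Schofield \cite{S2} showed that for a Schur root this space is birational to a space of tuples of matrices up to conjugation. We show that the equivalence can be realized by a fixed pattern of zero, identity and free blocks. Let $T$ be a tree over $Q$ together with $p$ additional edges, and let $X=(X_1,\dots,X_p)$ be $n\times n$ matrices, that is, a linear representation of the free monoid $\langle x_1,\dots,x_p\rangle$. We write $\Phi(X)$ for the representation of $Q$ obtained by placing $k^n$ at each vertex of $T$, the identity on each edge of $T$, and $X_i$ on the $i$th additional edge.

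\begin{theorem}
Let $d$ be an indivisible Schur root of a finite quiver $Q$, and let $p=1-\langle d,d\rangle$. There is a tree over $Q$ of dimension $d$, with $p$ additional edges, such that for every $n\geq 1$:
\begin{enumerate}
\item a general representation of dimension $nd$ is isomorphic to $\Phi(X)$, for a tuple $X$ that is unique up to simultaneous conjugation;
\item for general $X$, the functor $\Phi$ induces isomorphisms $\End(X)\simeq\End(\Phi X)$ and $\Ext^1(X,X)\simeq\Ext^1(\Phi X,\Phi X)$.
\end{enumerate}
\end{theorem}

Every Schur root is a multiple of an indivisible one, so this covers all Schur roots. For $n=1$ it says that some array of $0$'s, $1$'s and $p$ free entries meets a general orbit in exactly one point. This is a birational form of the largest cell predicted in \cite{Ka,KW}. Normal forms for particular roots, and methods for constructing them, are given in \cite{KW}.

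Both proofs alternate between two reductions. If the underlying graph of $Q$ has a cycle, a torus acts on the moduli space and we pass to a cover of $Q$, as in \cite{W3,KW}. If $Q$ is a tree, we move the stability parameter to a wall and pass to the quiver formed by the stable factors, as in \cite{AL,DW,S2}. The new quiver has smaller total dimension and usually has cycles again. Trees are glued by means of Ringel's observation \cite{R1} that $\Ext^1$ has a basis of matrix units. Each of these devices is known. What is new is the induction combining them, and the uniformity in $n$ that makes it work for Theorem 2. The main results of \cite{R1,S2,W1,W2} are not used.

We do not settle the conjectures above. We say nothing about roots that are not multiples of Schur roots, Theorem 2 makes no claim about special tuples $X$, and our trees may depend on the characteristic of $k$.

The plan is as follows. Section \ref{prelim} recalls what we need about quivers, stability and gradings, and Section \ref{gluing} introduces gluing functors. Theorem 1 is proved in Section \ref{stable}, and Theorem 2 in Section \ref{normal}. Section \ref{examples} contains examples.

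\setcounter{theorem}{0}

\section{quivers, graphs, and their representations}\label{prelim}

A quiver $Q$ has vertex set $Q_0$ and arrow set $Q_1$, and an arrow $a$ goes from $s(a)$ to $t(a)$. Loops and oriented cycles are allowed. Representations are finite-dimensional. Those of dimension $d$ form a vector space $\Rep(Q,d)$, on which $G_d=\prod_i GL_{d_i}$ acts by change of basis. A property holds for a \emph{general} representation if it holds on a dense open subset. We put $|d|=\sum_i d_i$. The \emph{support} of $d$ is the full subquiver on the vertices with $d_i>0$.

For representations $M,N$, let $C(M,N)$ be the complex
\[
C^0=\bigoplus_{i\in Q_0}\Hom_k(M_i,N_i)\ \overset{\delta}{\longrightarrow}\
C^1=\bigoplus_{a\in Q_1}\Hom_k(M_{s(a)},N_{t(a)}),
\]
where $(\delta g)_a=N_ag_{s(a)}-g_{t(a)}M_a$. Its cohomology groups are $\Hom(M,N)$ and $\Ext^1(M,N)$, and its Euler characteristic is the Euler form $\langle\dim M,\dim N\rangle$.

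\begin{definition}
A \emph{$Q$--graph} is a finite quiver $\Gamma$ with a morphism of quivers $\Gamma\to Q$. The representation $k[\Gamma]$ has as basis the vertices of $\Gamma$, and $a\in Q_1$ sends a vertex $v$ to the sum of the endpoints of the edges over $a$ starting at $v$. If $\Gamma$ is a tree, we call it a \emph{$Q$--tree}, and we call $k[\Gamma]$ a \emph{tree module}.
\end{definition}

A tree has no oriented cycles, so tree modules are nilpotent.

\subsection{Stability}

Let $\theta:\ZZ^{Q_0}\to\mathbb{Q}$ be linear, and write $\theta(M)=\theta(\dim M)$. A representation $M$ is \emph{$\theta$--semistable} if $\theta(M)=0$ and $\theta(N)\leq0$ for all subrepresentations $N$. It is \emph{$\theta$--stable} if moreover $M\neq0$ and $\theta(N)<0$ for $0\neq N\neq M$. A dimension vector is called (semi)stable if some representation of that dimension is. It is a \emph{Schur root} if some representation of that dimension has endomorphism ring $k$. We use the following standard facts.

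\begin{enumerate}[(S1)]
\item The $\theta$--semistable representations form an abelian subcategory closed under extensions. Its simple objects are the stable representations \cite{K}.
\item Having a subrepresentation of a given dimension is a closed condition, so stability and semistability are open conditions. The semistable locus in $\Rep(Q,d)$ has a good quotient $\M^\theta(d)$, in which two representations are identified exactly when they have the same stable factors. This quotient is projective over the affine variety $\M^0(d)$, which is a point if $Q$ has no oriented cycles. The stable representations form a smooth open subset of $\M^\theta(d)$, with tangent space $\Ext^1(M,M)$ at $M$ \cite{K}.
\item Every representation of dimension $d$ has a subrepresentation of dimension $e$ if and only if $\Ext^1(N,L)=0$ for some $N$ and $L$ of dimensions $e$ and $d-e$ (\cite[Theorem 3.3]{S1}, and \cite{CB} in positive characteristic).
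\item $d$ is a Schur root if and only if it is $\theta$--stable for some $\theta$ (\cite[Theorem 6.1]{S1}, \cite{K,CB}).
\end{enumerate}

\begin{remark}\label{divide}
If $nd$ is $\theta$--stable, then so is $d$. Otherwise, since $\Rep(Q,d)$ is irreducible, there is a vector $e\neq 0,d$ with $\theta(e)\geq0$ that occurs as a subdimension of every representation of dimension $d$. Applying (S3) to $N^{\oplus n}$ and $L^{\oplus n}$, we see that $ne$ occurs in every representation of dimension $nd$, a contradiction.
\end{remark}

\begin{definition}
We say that $\theta$ is \emph{good} for $d$ if $\theta$--semistable representations of dimension $d$ exist and all of them are stable.
\end{definition}

If $d$ is indivisible and $\theta$--stable, then a small perturbation of $\theta$ is good for $d$, since we can arrange that $\theta(e)\neq0$ for $0<e<d$.

Our inductions run over all pairs $(Q,d)$. The \emph{size} of such a pair is the triple
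\[
\big(\,|d|,\ \ |d|-\#\{\text{vertices of the support}\},\ \ \#\{\text{arrows of the support}\}\,\big)
\]
of non-negative integers, ordered lexicographically. The next lemma will be used to lower the size when $Q$ is a tree.

\begin{lemma}\label{wall}
Suppose that $d$ has support $Q$, that $Q$ has at least three vertices, and that $\theta(d)=0$. Let $D$ be a non-empty finite set of vectors on which $\theta$ is negative. Then there is $\theta_0\neq0$ with $\theta_0(d)=0$, such that $\theta_0\leq0$ on $D$, with equality somewhere on $D$. Any decomposition of $d$ into non-zero dimension vectors killed by $\theta_0$ has fewer than $|d|$ terms.
\end{lemma}

\begin{proof}
The forms vanishing on $d$ make up a space of dimension at least two. Choose $\eta$ in this space, not proportional to $\theta$ and positive on some member of $D$. Let $\theta_0=\theta+c\eta$, where $c>0$ is the least number for which this form vanishes on a member of $D$. A decomposition with $|d|$ terms would consist of unit vectors, one or more for each vertex, and would force $\theta_0=0$.
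\end{proof}

\subsection{Gradings}\label{gradings}

Fix weights $w:Q_1\to\ZZ$. The cover $\wt Q$ has vertex set $Q_0\times\ZZ$, and an arrow $(s(a),j)\to(t(a),j+w(a))$ for each $a\in Q_1$ and $j\in\ZZ$. We call $j$ the \emph{level} of the vertex $(i,j)$. Forgetting levels turns a representation $M$ of $\wt Q$ into a representation $\pi M$ of $Q$, and a $\wt Q$--tree into a $Q$--tree. A stability parameter for $Q$ is used for $\wt Q$ by setting $\theta(M)=\theta(\pi M)$.

Define shifts by $N(h)_{(i,j)}=N_{(i,j-h)}$, and similarly for dimension vectors. Then
\[
C(\pi M,\pi N)=\bigoplus_{h\in\ZZ}C_h(M,N),\qquad C_h(M,N):=C(M,N(h)).
\]
We say that the elements of $C_h$ have \emph{degree} $h$. Degrees add under composition, and the structure maps of $\pi M$ have degree $0$.

\begin{lemma}\label{cover}
Suppose that $d$ has support $Q$, that $\theta$ is good for $d$, and that the arrow $a_0$ lies on a cycle of the underlying graph of $Q$. Give $a_0$ weight $1$ and all other arrows weight $0$. Then there is a dimension vector $f$ for $\wt Q$, lying over $d$, such that:
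\begin{enumerate}
\item $\theta$ is good for $f$, and $\pi M$ is $\theta$--stable for every $\theta$--stable $M$ of dimension $f$;
\item $\langle f,f(h)\rangle=0$ for $h<0$;
\item $(\wt Q,f)$ has smaller size than $(Q,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in\Gm$ act on $\Rep(Q,d)$ by multiplying the matrix of $a_0$ by $u$. This induces an action on the smooth irreducible variety $\M^\theta(d)$.

Suppose that $x\in\Rep(Q,d)$ represents a fixed point. The group of pairs $(u,g)\in\Gm\times G_d$ with $gxg^{-1}=u\cdot x$ is an extension of $\Gm$ by the scalars. It is therefore a torus, and the extension splits. We obtain a cocharacter $g_u$ with $g_uxg_u^{-1}=u\cdot x$. Its weight spaces exhibit $x$ as $\pi Z$ for a representation $Z$ of $\wt Q$. The action $y\mapsto g_u^{-1}(u\cdot y)g_u$ fixes $x$ and multiplies $C^1_h(Z,Z)$ by $u^h$. Hence $H^1C_h(Z,Z)$ is the part of weight $h$ of the tangent space at $x$.

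Every point of $\M^\theta(d)$ has a limit as $u\to0$, because this is true in $\M^0(d)$ and $\M^\theta(d)\to\M^0(d)$ is projective. So one of the finitely many components of the fixed locus attracts a dense set. By the theorem of Bia{\l}ynicki-Birula \cite{BB}, the dimension of this set is the dimension of the part of non-negative weight of the tangent space. For $x=\pi Z$ in this component we therefore have $H^1C_h(Z,Z)=0$ for $h<0$. Also $H^0C_h(Z,Z)=0$ for $h\neq0$, since $\End(\pi Z)=k$. Thus $f=\dim Z$ satisfies (2).

If $\pi M$ is stable then so is $M$, and in particular $Z$ is stable. Conversely, let $M$ be semistable of dimension $f$. The subrepresentations of $\pi M$ on which $\theta$ is maximal are closed under intersection, so there is a smallest one, $N$. Rescaling an arrow does not change the set of subrepresentations, so $N$ is preserved by the grading automorphisms. It therefore comes from a subrepresentation of $M$, and $\theta(N)\leq0$. Hence $\pi M$ is semistable, so it is stable, and so is $M$. This proves (1).

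We have $|f|=|d|$, and the support of $f$ has at least as many vertices as $Q$. If it has the same number, then each $i\in Q_0$ occurs at a single level $j(i)$. An arrow $a$ then lifts to the support only if $j(t(a))=j(s(a))+w(a)$, and this cannot hold for all the arrows of a cycle through $a_0$. This proves (3).
\end{proof}

\section{Gluing functors}\label{gluing}

Let $T,T'$ be $Q$--trees. An \emph{elementary cochain} from $T$ to $T'$ is a matrix unit in $C^1(k[T],k[T'])$. We think of it as a new edge, lying over an arrow of $Q$, from a vertex of $T$ to a vertex of $T'$.

\begin{definition}
Let $P$ be a finite quiver. Choose a $Q$--tree $T_i$ for each $i\in P_0$, and an elementary cochain $\xi_b$ from $T_{s(b)}$ to $T_{t(b)}$ for each $b\in P_1$. The associated \emph{gluing functor} $\Psi$ from $P$ to $Q$ sends a representation $R$ of $P$ to
\[
\Psi R=\bigoplus_{i\in P_0}k[T_i]\otimes R_i,
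\]
on which $a\in Q_1$ acts by $\sum_i k[T_i]_a\otimes1+\sum_b(\xi_b)_a\otimes R_b$.
\end{definition}

The functor $\Psi$ is exact. It extends to a map of complexes
\begin{equation}\label{chain}
C(R,R')\longrightarrow C(\Psi R,\Psi R'),\qquad
(g_i)\mapsto\sum_i1\otimes g_i,\quad(\eta_b)\mapsto\sum_b\xi_b\otimes\eta_b,
\end{equation}
which induces the natural maps on $\Hom$ and $\Ext^1$.

If $\Gamma$ is a $P$--graph, then $\Psi k[\Gamma]$ comes from the $Q$--graph obtained by replacing each vertex over $i$ by a copy of $T_i$, and each edge over $b$ by the edge $\xi_b$. In this sense $\Psi$ is defined over $\fun$. It follows that $\Psi$ sends tree modules to tree modules, and that a composite of gluing functors is a gluing functor.

Let $L_p$ be the quiver with one vertex and $p$ loops, whose path semigroup is the free monoid on $p$ generators. The functors $\Phi$ of the introduction are exactly the gluing functors from $L_p$ to $Q$.

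The following is a form of Ringel's simplification \cite{R3}.

\begin{lemma}\label{simplify}
Suppose that $\dim\Hom(k[T_i],k[T_j])=\delta_{ij}$, and that for all $i,j$ the $\xi_b$ with $b:i\to j$ represent a basis of $\Ext^1(k[T_i],k[T_j])$. Then $\Psi$ is an equivalence from the nilpotent representations of $P$ to the representations of $Q$ having a filtration with factors among the $k[T_i]$.
\end{lemma}

\begin{proof}
The hypothesis says that (\ref{chain}) is a quasi-isomorphism when $R$ and $R'$ are simple and nilpotent. Both complexes are exact in each variable, so by the five lemma it is a quasi-isomorphism for all nilpotent $R,R'$. Thus $\Psi$ is fully faithful on nilpotent representations, and their image is closed under extensions.
\end{proof}

\section{Stable tree modules}\label{stable}

Suppose that $\theta$ is good for $d$. We show by induction on the size of $(Q,d)$ that there is a $\theta$--stable tree module of dimension $d$. We may assume that $Q$ is the support of $d$. It is connected, since stable representations are indecomposable.

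If the underlying graph of $Q$ has a cycle, take $f$ as in Lemma \ref{cover}. By induction there is a stable tree module $M$ of dimension $f$, and $\pi M$ is the module we want. If $Q$ is a tree with at most two vertices, its indecomposable representations are simple or equal to $k\overset{1}{\to}k$, so they are tree modules. For the rest of the argument, $Q$ is a tree with at least three vertices.

Let $D$ be the set of dimensions of proper non-zero subrepresentations of $\theta$--stable representations of dimension $d$. It is non-empty because $Q$ has a sink. Choose $\theta_0$ as in Lemma \ref{wall}. Then every $\theta$--stable representation of dimension $d$ is $\theta_0$--semistable, and one of them is not $\theta_0$--stable.

\begin{lemma}\label{near}\
\begin{enumerate}
\item The natural map $\M^\theta(d)\to\M^{\theta_0}(d)$ is surjective.
\item Let $M$ be $\theta_0$--semistable of dimension $d$. If $\theta(N)\leq0$ for every subrepresentation $N$ with $\theta_0(N)=0$, then $M$ is $\theta$--stable.
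\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) has dense image, and $\M^\theta(d)$ is projective, so it is surjective. For (2), put $\theta_\epsilon=\theta_0+\epsilon\theta$ with $\epsilon>0$ so small that $M$ is $\theta_\epsilon$--semistable. Since $\theta_\epsilon$ is negative on $D$, every $\theta$--stable representation of dimension $d$ is $\theta_\epsilon$--stable. As in (1), the map $\M^\theta(d)\to\M^{\theta_\epsilon}(d)$ is surjective. So $M$ has the same $\theta_\epsilon$--stable factors as some $\theta$--stable $M'$. As $M'$ is itself $\theta_\epsilon$--stable, $M\simeq M'$.
\end{proof}

Write $d$ as a sum of non-zero $\theta_0$--semistable dimension vectors, with as many terms as possible. Collecting equal terms, we get
\[
d=m_1f_1+\dots+m_rf_r
\]
with the $f_i$ distinct. We have $|m|\geq2$ by the choice of $\theta_0$, and $|m|<|d|$ by Lemma \ref{wall}. By maximality, $\theta_0$ is good for each $f_i$. Since $|f_i|<|d|$, induction gives $\theta_0$--stable tree modules $k[T_i]$ of dimension $f_i$.

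For all $i,j$, choose elementary cochains representing a basis of $\Ext^1(k[T_i],k[T_j])$. These are the arrows of a quiver $P$ with vertices $1,\dots,r$, and they define a gluing functor $\Psi$ to which Lemma \ref{simplify} applies. Let $\theta'$ be the stability parameter for $P$ given by $\theta'(R)=\theta(\Psi R)$.

\begin{lemma}\label{local}
The parameter $\theta'$ is good for $m$. If $R$ is nilpotent and $\theta'$--stable of dimension $m$, then $\Psi R$ is $\theta$--stable.
\end{lemma}

\begin{proof}
Let $R$ be nilpotent of dimension $m$. Then $\Psi R$ is $\theta_0$--semistable. By (S1) and Lemma \ref{simplify}, its subrepresentations $N$ with $\theta_0(N)=0$ are exactly the images of the subrepresentations of $R$. Using Lemma \ref{near}(2), we obtain
\begin{equation}\label{imp}
R\text{ is $\theta'$--semistable}\ \Longrightarrow\ \Psi R\text{ is $\theta$--stable}\ \Longrightarrow\ R\text{ is $\theta'$--stable}.
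\end{equation}
By Lemma \ref{near}(1), some $\theta$--stable representation has the $\theta_0$--stable factors $k[T_i]$, with multiplicities $m_i$. It has the form $\Psi R$ with $R$ nilpotent, so $m$ is $\theta'$--stable.

It remains to show that the closed set $Y\subset\M^{\theta'}(m)$ of non-stable points is empty. Let $u\in\Gm$ act by rescaling all the arrows of $P$. This action preserves $Y$, and contracts $\M^0(m)$ to the image of the origin as $u\to0$. Since $Y$ is projective over $\M^0(m)$, it contains a point over the image of the origin unless it is empty. Such a point is represented by a nilpotent representation that is semistable but not stable, contradicting (\ref{imp}).
\end{proof}

As $|m|<|d|$, induction gives a $\theta'$--stable tree module $R$ of dimension $m$ for $P$. It is nilpotent, so the tree module $\Psi R$ is $\theta$--stable. This completes the induction, and establishes:

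\begin{theorem}
If $\theta$ is good for $d$, then there is a $\theta$--stable tree module of dimension $d$.
\end{theorem}

\begin{corollary}\label{cor}\
\begin{enumerate}
\item Every indivisible Schur root is the dimension of a tree module with endomorphism ring $k$.
\item For arbitrary $\theta$, a dimension vector is $\theta$--semistable if and only if it is the dimension of a direct sum of $\theta$--stable tree modules.
\end{enumerate}
\end{corollary}

\begin{proof}
By (S4) and a perturbation, an indivisible Schur root has a good parameter, which gives (1). For (2), write a semistable vector as a sum of as many non-zero semistable vectors as possible. Then $\theta$ is good for each term. The converse follows from (S1).
\end{proof}

\begin{remark}
The mere existence of stable representations is not enough in Theorem 1. For $L_2$ and $\theta=0$, the stable representations are the simple ones, and they exist in every dimension. A tree module is nilpotent, so it is simple only in dimension one.
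\end{remark}

\section{The normal form}\label{normal}

\begin{definition}
A gluing functor $\Psi$ from $P$ to $Q$ is \emph{birational in dimension $m$} if there is a dense open subset $U\subset\Rep(P,m)$ such that:
\begin{enumerate}[(B1)]
\item $C(R,R)\to C(\Psi R,\Psi R)$ is a quasi-isomorphism for all $R\in U$;
\item if $R,R'\in U$ and $\Psi R\simeq\Psi R'$, then $R\simeq R'$.
\end{enumerate}
A \emph{normal form} for $d$ is a gluing functor from some $L_p$ to $Q$, with tree of dimension $d$, which is birational in every dimension $n\geq1$.
\end{definition}

We may always take $U$ to be $G_m$--invariant. For a normal form, comparing Euler characteristics in (B1) gives $p=1-\langle d,d\rangle$.

\begin{lemma}\label{dense}
Let $\Psi$ be birational in dimension $m$, and let $e$ be the dimension of $\Psi R$ for $R\in\Rep(P,m)$.
\begin{enumerate}
\item A general representation of dimension $e$ is isomorphic to $\Psi R$, for a representation $R\in\Rep(P,m)$ that is unique up to isomorphism.
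\item If a gluing functor $\Psi'$ to $P$ is birational in dimension $m'$ and takes $m'$ to $m$, then $\Psi\Psi'$ is birational in dimension $m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B1), the map $G_e\times U\to\Rep(Q,e)$, $(g,R)\mapsto g\cdot\Psi R$, has surjective differential. Its image is therefore open. Also by (B1),
\[
\dim G_e-\dim\Rep(Q,e)=\dim G_m-\dim\Rep(P,m).
\]
Let $Z$ be the complement of $U$. Since $\Psi Z$ is invariant under the subgroup $G_m\subset G_e$, the set $G_e\cdot\Psi Z$ has dimension at most $\dim G_e-\dim G_m+\dim Z$, which is less than $\dim\Rep(Q,e)$. Now (1) follows from (B2).

For (2), let $U'$ be the open set belonging to $\Psi'$. By (1), the open set $\Psi'^{-1}(U)$ is non-empty. Its intersection with $U'$ has the required properties.
\end{proof}

\subsection{Triangular gluing}

The following proposition serves for both reductions. We use the notation of Section \ref{gradings}, with arbitrary weights.

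\begin{proposition}\label{triangular}
Let $\theta$ be a stability parameter for $Q$. Let $f_1,\dots,f_r$ be indivisible $\theta$--stable dimension vectors for $\wt Q$, no one of which is a shift of another. Suppose that each $f_i$ has a normal form $\Phi_i$, and that
\begin{equation}\label{orth}
\langle f_i,f_j(h)\rangle=0\quad\text{if $h<0$, or if $h=0$ and $i\neq j$.}
\end{equation}
Then there is a quiver $P$ with vertices $1,\dots,r$, and a gluing functor $\Psi$ from $P$ to $Q$ with trees of dimensions $\pi f_i$, which is birational in every dimension.
\end{proposition}

\begin{proof}
Call a representation of $\wt Q$ \emph{pure of type $i$} if it is $\theta$--semistable, and each subrepresentation killed by $\theta$ has dimension in $\ZZ f_i$. This is an open condition by (S2), and it holds for direct sums of stable representations of dimension $f_i$. If $M$ and $N$ are pure of types $i$ and $j$, then
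\begin{equation}\label{nohom}
H^0C_h(M,N)=0\quad\text{unless $i=j$ and $h=0$.}
\end{equation}
Indeed, by (S1) the dimension of the image of a map $M\to N(h)$ is a multiple of both $f_i$ and $f_j(h)$, and these are distinct indivisible vectors.

\smallskip
\emph{Construction of $\Psi$.} Let $\Phi_i$ have source $L_{p_i}$ and tree $T_i$. By Lemma \ref{dense} there is a one-dimensional representation $z_i$ of $L_{p_i}$ such that $Z_i=\Phi_iz_i$ is stable. By (\ref{orth}) and (\ref{nohom}), $C_h(Z_i,Z_j)$ is acyclic for $h<0$. For each $h>0$, choose elementary cochains of degree $h$ from $T_i$ to $T_j$ representing a basis of $H^1C_h(Z_i,Z_j)$. Let $P$ be obtained from the disjoint union $P'$ of the $L_{p_i}$ by adding one arrow $i\to j$ for each chosen cochain. Regarding the $T_i$ as $Q$--trees, we get a gluing functor $\Psi$ from $P$ to $Q$.

Fix a dimension vector $m$. A point of $\Rep(P,m)$ is a pair $(R,S)$. Here $R=(R_i)$ lies in $\Rep(P',m)$, and $S=(S_h)$ lies in $W=\bigoplus_{h>0}W_h$, where $W_h$ is the space of matrices on the new arrows of degree $h$. Put $M(R)=\bigoplus_i\Phi_iR_i$. The structure maps of $\Psi(R,S)$ are
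\[
x(R)+\sum_{h>0}\xi(S_h),
\]
where $x(R)$ denotes the structure maps of $\pi M(R)$, and $\xi(S_h)$, given by (\ref{chain}), has degree $h$.

Set $W_h=0$ for $h<0$. Let $U'\subset\Rep(P',m)$ be the set of $R$ such that:
\begin{enumerate}[(a)]
\item each $R_i$ lies in the open set on which $\Phi_i$ satisfies (B1) and (B2);
\item each $\Phi_iR_i$ is pure of type $i$;
\item for each $h\neq0$, the map
\[
C^0_h(M(R),M(R))\oplus W_h\to C^1_h(M(R),M(R)),\qquad(g,S_h)\mapsto\delta g+\xi(S_h),
\]
is bijective.
\end{enumerate}
Each condition is open. The first holds somewhere by hypothesis, and the other two hold when $R_i=z_i^{\oplus m_i}$ for all $i$. So $U'$ is dense.

\smallskip
\emph{Verification of (B1).} Let $R\in U'$. The complex $C((R,0),(R,0))$ is the direct sum of $\bigoplus_iC(R_i,R_i)$ and of $W$, placed in cohomological degree one. By (a), $C(R_i,R_i)\to C_0(\Phi_iR_i,\Phi_iR_i)$ is a quasi-isomorphism. For $i\neq j$, the complex $C_0(\Phi_iR_i,\Phi_jR_j)$ is acyclic by (b), (\ref{orth}) and (\ref{nohom}). Condition (c) accounts for the degrees $h\neq0$. Hence (B1) holds at $(R,0)$. Acyclicity of the mapping cone is an open condition, so (B1) holds on a dense open subset $U\subset U'\times W$.

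\smallskip
\emph{Verification of (B2).} Let $R,R'\in U'$, and let $g=\sum_hg_h$ be an isomorphism $\Psi(R,S)\to\Psi(R',S')$, decomposed by degree. The lowest non-zero component of $g$ intertwines $x(R)$ and $x(R')$, so by (\ref{nohom}) it has degree $0$. The same applies to $g^{-1}$. Thus $g_0$ is an isomorphism $M(R)\to M(R')$. By (\ref{nohom}) it is a direct sum of isomorphisms $\Phi_iR_i\to\Phi_iR'_i$, and by (a) these are induced by isomorphisms $R_i\to R'_i$. Replacing $(R',S')$ by an isomorphic pair, we may assume that $R'=R$ and $g_0=1$.

Let $h>0$, and suppose that $g_l=0$ and $S_l=S'_l$ for $0<l<h$. The part of degree $h$ of the equation
\[
\Big(x(R)+\sum_l\xi(S'_l)\Big)\,g=g\,\Big(x(R)+\sum_l\xi(S_l)\Big)
\]
is $\delta g_h+\xi(S'_h-S_h)=0$. By (c), $g_h=0$ and $S'_h=S_h$. By induction on $h$, we get $S'=S$.
\end{proof}

\subsection{The induction}

To apply Proposition \ref{triangular} on a wall, we need to order the stable factors of a general representation. The following lemma is part of the theory of $\theta$--stable decompositions of Derksen and Weyman \cite{DW}. We include a short proof.

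\begin{lemma}\label{order}
Let $d\neq0$ be $\theta$--semistable. Then $d=m_1f_1+\dots+m_rf_r$, where the $m_i$ are positive integers, the $f_i$ are distinct indivisible $\theta$--stable vectors, and $\langle f_i,f_j\rangle=0$ for $i<j$.
\end{lemma}

\begin{proof}
Every non-zero semistable representation has a stable subrepresentation with semistable quotient. So there is a stable vector $e$, with $d-e$ semistable, that occurs as a subdimension on a dense subset of $\Rep(Q,d)$, and hence everywhere. By (S3), $\langle e,d-e\rangle\geq0$. By Remark \ref{divide}, $e=nf$ with $f$ indivisible and stable.

If $e=d$ we are done. Otherwise, by induction on $|d|$, the vector $d-e$ has a decomposition $\sum m_if_i$ of the required kind. If $f$ is one of the $f_i$, we increase its multiplicity by $n$. If not, there are no non-zero maps from a stable representation of dimension $f$ to one of dimension $f_i$, so $\langle f,f_i\rangle\leq0$ for all $i$. Since $\langle f,d-e\rangle\geq0$, all these numbers vanish, and we place $f$ first.
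\end{proof}

\begin{proposition}\label{exists}
Every indivisible dimension vector $d$ that is stable for some $\theta$ has a normal form.
\end{proposition}

\begin{proof}
We use induction on the size of $(Q,d)$. We may assume that $Q$ is the support of $d$, and that $\theta$ is good for $d$. If $Q$ is a tree with at most two vertices, then $d$ is $(1)$ or $(1,1)$, and $Q$ itself, with no additional edges, gives a normal form.

Suppose that the underlying graph of $Q$ has a cycle. The vector $f$ of Lemma \ref{cover} is indivisible, stable and of smaller size, so it has a normal form. Proposition \ref{triangular} applies with $r=1$, by Lemma \ref{cover}(2), and yields a normal form for $d$.

Finally, suppose that $Q$ is a tree with at least three vertices. Let $D$ be the set of vectors $e\neq0,d$ that occur as subdimensions of every representation of dimension $d$. It is non-empty because $Q$ has a sink, and a general representation has no other proper non-zero subdimensions. Choose $\theta_0$ as in Lemma \ref{wall}. Then $d$ is $\theta_0$--semistable but not $\theta_0$--stable. Write $d=\sum m_if_i$ as in Lemma \ref{order}, applied to $\theta_0$. We have $2\leq|m|<|d|$. In particular $|f_i|<|d|$, so each $f_i$ has a normal form.

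Give all arrows weight $0$, so that $\wt Q$ is a disjoint union of copies of $Q$, and place $f_i$ at level $i$. Then $\langle f_i,f_j(h)\rangle$ vanishes unless $h=i-j$, in which case it is the Euler form $\langle f_i,f_j\rangle$ of $Q$. Thus (\ref{orth}) holds, and Proposition \ref{triangular}, with parameter $\theta_0$, gives a quiver $P$ and a gluing functor $\Psi$ that is birational in every dimension and takes $m$ to $d$.

The vector $m$ is indivisible because $d$ is. By Lemma \ref{dense}, $\Psi R$ is $\theta$--stable for some $R$ of dimension $m$, and this $R$ is stable for the parameter $\theta\circ\Psi$. As $|m|<|d|$, there is a normal form $\Phi$ for $m$. By Lemma \ref{dense}(2), $\Psi\Phi$ is a normal form for $d$.
\end{proof}

Combining Proposition \ref{exists} with (S4) and Lemma \ref{dense}(1), we obtain:

\begin{theorem}
Let $d$ be an indivisible Schur root and $p=1-\langle d,d\rangle$. There is a gluing functor $\Phi$ from $L_p$ to $Q$, with tree of dimension $d$, such that for every $n\geq1$ a general representation of dimension $nd$ is isomorphic to $\Phi(X)$, with $X$ unique up to simultaneous conjugation. For general $X$, the functor $\Phi$ induces isomorphisms on $\End$ and $\Ext^1$.
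\end{theorem}

\begin{remark}\label{pattern}
Take $n=1$. The $|d|-1$ edges of the tree and the $p$ additional edges occupy distinct matrix positions. To see this, let $V\subset\Rep(Q,d)$ be the span of these positions. For general $X$, the coboundaries of diagonal matrices form a subspace of $V$ of dimension $|d|-1$, while $V$ surjects onto the $p$--dimensional space $\Ext^1(\Phi X,\Phi X)$. So $\dim V\geq|d|-1+p$.

If $\theta$ is good for $d$, the rational map $\mathbb{A}^p\dashrightarrow\M^\theta(d)$ is \'etale and injective on a dense open set. It is therefore birational, and the $p$ free entries generate the function field of the moduli space.
\end{remark}

\section{Examples}\label{examples}

\subsection{Five points on a line}

Let $Q$ have five sources, each with one arrow to a common sink, and let $d=(2;1,1,1,1,1)$. A representation is a list of five vectors in $k^2$. Let $\theta$ take the value $2$ at each source and $-5$ at the sink. Then $\theta$ is good for $d$, and stability means that the vectors are non-zero and no three of them are proportional. The list
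\[
e_1,\quad e_1,\quad e_2,\quad e_2,\quad e_1+e_2
\]
is a stable tree module. No base change of an $\A(Q)$--module is stable, since its five vectors would lie in $\{0,e_1,e_2\}$. Here $p=2$, and a normal form is
\[
\begin{pmatrix}1\\0\end{pmatrix},\quad
\begin{pmatrix}0\\1\end{pmatrix},\quad
\begin{pmatrix}1\\1\end{pmatrix},\quad
\begin{pmatrix}1\\X_1\end{pmatrix},\quad
\begin{pmatrix}1\\X_2\end{pmatrix}.
\]
The tree module obtained by setting $X_1=X_2=0$ is not $\theta$--stable, so a tree as in Theorem 2 need not be a tree as in Theorem 1.

\subsection{Tuples of rectangular matrices}

Let $Q$ be the generalized Kronecker quiver with $l$ arrows. A representation of dimension $(a,b)$ is an $l$--tuple of $b\times a$ matrices, taken up to simultaneous row and column operations. If $a$ and $b$ are coprime and $a^2+b^2-lab\leq1$, then $(a,b)$ is a Schur root (see \cite{S2}). By Theorem 2 and Remark \ref{pattern}, one can prescribe $a+b-1$ entries to be $1$, and $a^2+b^2-a-b$ entries to be $0$, in such a way that a general tuple is equivalent to exactly one tuple of this shape. The same pattern, read with $n\times n$ blocks, serves for $(na,nb)$, with uniqueness up to simultaneous conjugation of the free blocks.

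\subsection{The free monoid and its Hall algebra}

Let $d$ be an indivisible Schur root, and let $k$ contain $\mathbb{F}_q$. By Corollary \ref{cor} there is a $Q$--tree $T$ of dimension $d$ with $\End(k[T])=k$. Choose $p$ elementary cochains representing a basis of $\Ext^1(k[T],k[T])$, and let $\Psi$ be the resulting gluing functor from $L_p$ to $Q$. The complexes $C$ commute with field extension, so Lemma \ref{simplify} holds over $\mathbb{F}_q$ as well. Hence $\Psi$ embeds the Ringel--Hall algebra of nilpotent $\mathbb{F}_q\langle x_1,\dots,x_p\rangle$--modules in that of $Q$. This embedding sends the base change of each nilpotent $\fun$--module over the free monoid to the representation of a $Q$--graph.

When $p=1$, the source is the classical Hall algebra, and the nilpotent $\fun$--modules are the rooted forests of \cite{Sz}. In this case $\Psi$ acts on a forest by inserting a copy of $T$ at each vertex.

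\begin{thebibliography}{KW}

\bibitem[AL]{AL} J. Adriaenssens and L. Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra 31 (2003).

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996).

\bibitem[DW]{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).

\bibitem[Ka]{Ka} V. Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. 996, Springer, 1983.

\bibitem[K]{K} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem[Kin]{Kin} R. Kinser, \emph{Tree modules and counting polynomials}, Algebr. Represent. Theory 16 (2013).

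\bibitem[KW]{KW} R. Kinser and T. Weist, \emph{Tree normal forms for quiver representations}, Doc. Math. 24 (2019); arXiv:1810.04977.

\bibitem[Re]{Re} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem[R1]{R1} C. M. Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. 275/276 (1998).

\bibitem[R2]{R2} C. M. Ringel, \emph{Combinatorial representation theory: history and future}, in Representations of Algebras, Vol. I, Beijing Normal University Press, 2002.

\bibitem[R3]{R3} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

\bibitem[S1]{S1} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[S2]{S2} A. Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. 12 (2001); arXiv:math/9911014.

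\bibitem[Sz]{Sz} M. Szczesny, \emph{On the Hall algebra of semigroup representations over $\fun$}, Math. Z. 276 (2014).

\bibitem[W1]{W1} T. Weist, \emph{Tree modules of the generalized Kronecker quiver}, J. Algebra 323 (2010); arXiv:0901.1780.

\bibitem[W2]{W2} T. Weist, \emph{Tree modules}, Bull. London Math. Soc. 44 (2012); arXiv:1011.1203.

\bibitem[W3]{W3} T. Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory 17 (2013).

\end{thebibliography}

\end{document}
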